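\documentclass[draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Entr}{H}
\DeclareMathOperator{\Info}{I}
\newcommand{\set}[1]{\mathcal{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Traces of Exponentially Large Set Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of $2^{cn}$ binary vectors of length $n$ is to be projected on $\alpha n$ coordinates of our choice. The exponential growth rate of the number of distinct projections that can be guaranteed is determined in closed form whenever $\alpha\ge 1/2$ and $c\le 1/(1+K(1-\alpha)^{1/4})$, where $K$ is an absolute constant.
\end{abstract}

\begin{IEEEkeywords}
Entropy, Kruskal--Katona Theorem, Sauer--Shelah Lemma, Traces.
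\end{IEEEkeywords}

\section{Introduction}

We study a quantitative version of the shattering problem \cite{Sauer,Shelah,VC}. In both problems a family of binary vectors is given, and coordinates are to be selected on which the family is rich. In the shattering problem the selected coordinates must display \emph{every} pattern. Here they are too many for this to be guaranteed, and they should display \emph{as many} patterns as possible.

Identify binary vectors with subsets of $[n]=\{1,\ldots,n\}$. The trace of a family $\set F\subseteq 2^{[n]}$ on $S\subseteq[n]$ is $\set F|_S=\{x\cap S: x\in\set F\}$, and the trace function is
\begin{equation}
\Tr(n,m,k)\triangleq\min_{|\set F|=m}\Tr(\set F,k),\qquad
\Tr(\set F,k)\triangleq\max_{|S|=k}\bigl|\set F|_S\bigr|.
\end{equation}
The Sauer--Shelah lemma says when it equals $2^k$. Bollob\'as and Radcliffe \cite{BR} showed that it is always at least $m^{k/n}$, and that Hamming balls need not attain it. For $k$ linear in $n$, Alon, Moshkovitz, and Solomon \cite{AMS} proved that if $\alpha$ is fixed and $n\le m\le 2^{n^{o(1)}}$, then
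\begin{equation}\label{eq:ams}
\log\Tr(n,m,\alpha n)=(1+o(1))\,\frac{\log m+(1-\log(1+\alpha))\log n}{2-\log(1+\alpha)}.
\end{equation}
They describe the general problem of estimating the trace function as widely open.

Our setting departs from theirs in two respects:
\begin{enumerate}
\item The family has exponential size, $m=2^{cn}$. The lower bound in \eqref{eq:ams} rests on a sparse Kruskal--Katona theorem for $r$-uniform families, which loses a factor $(8r/\alpha)^{\lceil 5\log m/\log n\rceil}\log n$. In our setting $r$ is linear in $n$, and this factor exceeds $m$.
\item The members of the family occupy a constant fraction of the ground set. A random set of size $\alpha n$ thus no longer contains $j$ given elements with probability about $\alpha^j$, and the answer is no longer linear in $\log m$.
\end{enumerate}
Theorem~\ref{thm:main} gives the exact exponent of $\Tr(n,2^{cn},\alpha n)$ on a region that includes all small $c$ for each $\alpha\ge1/2$, and all $\alpha$ close to one for each $c<1$. To our knowledge, the exponent was previously known only where it takes its largest possible value $\alpha$. We do not settle every pair $(c,\alpha)$. For $\alpha<1/2$ we obtain only the first-order behavior as $c\downarrow0$, and for large $c$ our formula fails.

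The result can also be read in terms of coalitions \cite{BKK}. If the players in $S$ announce uniformly random bits, then $2^{-|S|}\,|\set F|_S|$ is the probability that the remaining players can complete them to a member of $\set F$. The theorem thus gives the exponent of the success probability that the best coalition of $(1-\alpha)n$ players is guaranteed.

Other ranges of the trace function have been studied extensively. Kahn, Kalai, and Linial \cite{KKL} and Bourgain, Kahn, and Kalai \cite{BKK} treated dense families; traces on three and four points are studied in \cite{Frankl,FW}; and the removal of a single point in \cite{Frankl,PS,LMR}. A recent survey is \cite{survey}.

Our construction, a union of random cubes, is that of \cite{AMS}. So is the plan of the converse: pass to the largest layer of a down-set, and compare a random trace with a dense induced subfamily. The new ingredient is Theorem~\ref{thm:local}, which replaces their sparse Kruskal--Katona theorem and loses nothing in the exponent. Its proof uses a single-letterization in the style of Mrs.\ Gerber's lemma \cite{WZ,Wit}, the pinning of random coordinates \cite{Montanari,RT,Austin}, and a comparison between the entropy and the displacement of a reversible walk in the spirit of \cite{Varopoulos,Carne}. Everything we need from these methods is proved below.

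\section{Problem Statement and Notation}

Logarithms are binary, and $h$ is the binary entropy function. For a random set $X\subseteq[n]$, we write $X_i$ for the indicator of the event $i\in X$. Given constants $c,\alpha\in(0,1)$, put
\begin{equation}
m\triangleq\lceil 2^{cn}\rceil,\qquad k\triangleq\lfloor\alpha n\rfloor.
\end{equation}
We seek
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac1n\log\Tr(n,m,k).
\end{equation}

To express the answer, define for $0\le y\le\alpha$
\begin{equation}
g(y)\triangleq h(y)-\alpha h(y/\alpha).
\end{equation}
Then $g(0)=0$ and $g'(y)=\log\frac{1-y}{\alpha-y}$, so $g$ is increasing and convex. By Stirling's formula, for each $\tau<\alpha$,
\begin{equation}\label{eq:hyper}
\log\left(\binom kj\Big/\binom nj\right)=-n\,g(j/n)+O(\log n)
\end{equation}
uniformly in $0\le j\le\tau n$. For $0<\tau\le\alpha$ define
\begin{equation}\label{eq:c}
c_\alpha(\tau)\triangleq\tau+\min_{0\le p\le1}\Bigl(\tau\bigl(1-h(p)\bigr)+g(p\tau)\Bigr).
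\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $K>2$ such that if
\begin{equation}\label{eq:range}
\frac12\le\alpha<1,\qquad 0<\tau\le\frac1{1+K(1-\alpha)^{1/4}},
\end{equation}
and $c=c_\alpha(\tau)$, then the limit \eqref{eq:limit} exists and equals $\tau$.
\end{theorem}

We do not compute $K$. Note that \eqref{eq:range} implies $\tau<1/(1+2(1-\alpha))\le\alpha$.

\begin{remark}\label{rem:form}
The function $c_\alpha$ is continuous and strictly increasing, with $c_\alpha(0+)=0$ and $c_\alpha(\tau)\ge\tau$. The theorem therefore covers every positive $c\le1/(1+K(1-\alpha)^{1/4})$. In closed form,
\begin{equation}\label{eq:closed}
c_\alpha(\tau)=2\tau+\tau\log\Bigl(1-\frac y\tau\Bigr)+\alpha\log\Bigl(1-\frac y\alpha\Bigr)-\log(1-y),
\end{equation}
where $y$ is the smaller root of $2y^2-(1+\alpha+\tau)y+\alpha\tau$.
\end{remark}
\begin{IEEEproof}[Proof of Remark~\ref{rem:form}]
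The function minimized in \eqref{eq:c} is jointly continuous, nonnegative, nondecreasing in $\tau$, and convex in $p$. Its derivative in $p$ vanishes when $y=p\tau$ satisfies $(\tau-y)(\alpha-y)=y(1-y)$. Substituting this relation gives \eqref{eq:closed}.
\end{IEEEproof}

\begin{remark}\label{rem:ball}
Some restriction on $\tau$ is necessary. For every $\alpha$, the conclusion of the theorem fails when $\tau$ is close enough to $\alpha$.
\end{remark}
\begin{IEEEproof}[Proof of Remark~\ref{rem:ball}]
The point $p=1/2$ does not attain the minimum in \eqref{eq:c}, so $c_\alpha(\alpha)<\alpha+g(\alpha/2)=h(\alpha/2)$. Choose $\varrho<\alpha/2$ with $h(\varrho)>c_\alpha(\alpha)$. For every $\tau<\alpha$ and large $n$, the Hamming ball of radius $\varrho n$ has more than $2^{c_\alpha(\tau)n}$ members. Its traces have exponent $\alpha h(\varrho/\alpha)$, which is smaller than $\tau$ when $\tau$ is close to $\alpha$.
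\end{IEEEproof}

\begin{remark}\label{rem:small}
For every $\alpha\in(0,1)$, the lower and upper limits in \eqref{eq:limit} are both
\begin{equation}
\frac{(1+o(1))\,c}{2-\log(1+\alpha)}\qquad\text{as }c\downarrow0,
\end{equation}
in agreement with \eqref{eq:ams}. This is shown in Appendix~\ref{app:small}.
\end{remark}

\section{Achievability}\label{sec:ach}

We first establish the upper bound, which holds without \eqref{eq:range}: whenever $0<\tau<\alpha<1$ and $c=c_\alpha(\tau)$,
\begin{equation}\label{eq:ach}
\limsup_{n\to\infty}\frac1n\log\Tr(n,m,k)\le\tau.
\end{equation}

\begin{proof}
It suffices to construct, for every $\tau<\alpha$, families with at least $2^{c_\alpha(\tau)n-o(n)}$ members and $\Tr(\set F,k)\le2^{\tau n+o(n)}$. Indeed, we may then use a slightly larger $\tau$ and discard the surplus members.

Let $b=\lfloor\tau n\rfloor$, and let $B_1,B_2,\ldots$ be independent uniformly random $b$-subsets of $[n]$. For every $k$-set $S$,
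\begin{equation}\label{eq:mu}
\mu\triangleq\E\bigl[2^{|B_1\cap S|}\bigr]=\sum_{j=0}^b\binom bj\binom kj\Big/\binom nj=2^{(2\tau-c)n+o(n)},
\end{equation}
by \eqref{eq:hyper} and \eqref{eq:c}. Put $N=\lfloor2^b/\mu\rfloor\ge1$ and $\set F=\bigcup_{j\le N}2^{B_j}$.

The trace of $\set F$ on $S$ has at most $2^bZ$ members, where $Z=\sum_{j\le N}2^{|B_j\cap S|-b}$. The summands are independent and lie in $[0,1]$, and $\E[Z]\le1$, so $\E[e^Z]\le e^{e-1}$. By Markov's inequality and a union bound over $S$,
\begin{equation}\label{eq:fail}
\Pr\bigl[\Tr(\set F,k)>2n\,2^b\bigr]\le2^ne^{e-1-2n}.
\end{equation}

To bound the size of $\set F$, let $r=\lfloor b/2\rfloor$ and $\pi=\binom br/\binom nr$. The term $j=r$ in \eqref{eq:mu} shows that $\mu\ge\binom br\pi$, so $N\pi\le2^b/\binom br\le b+1$. A fixed $r$-set therefore belongs to $\set F$ with probability
\begin{equation}
1-(1-\pi)^N\ge\frac{N\pi}{1+N\pi}\ge\frac{N\pi}{b+2}.
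\end{equation}
The number of $r$-sets in $\set F$ is thus at most $N\binom br$ and has mean at least $N\binom br/(b+2)$. With probability at least $1/(2b+4)$, it is at least
\begin{equation}
\frac{N}{2b+4}\binom br=2^{cn-o(n)}.
\end{equation}
For large $n$ this probability exceeds the right-hand side of \eqref{eq:fail}, so the required family exists.
\end{proof}

\section{Converse}

We now establish the lower bound: under the hypotheses of Theorem~\ref{thm:main},
\begin{equation}\label{eq:conv}
\liminf_{n\to\infty}\frac1n\log\Tr(n,m,k)\ge\tau.
\end{equation}

A \emph{down-set} is a family that contains all subsets of its members. For every family there is a down-set of the same size whose trace on each set is no larger \cite{Alon,Frankl}. We therefore consider only down-sets.

Two elementary inequalities will be used repeatedly. If $|T|\le k$, then averaging the number of members contained in $S$ over the $k$-sets $S\supseteq T$ gives
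\begin{equation}\label{eq:plant}
\Tr(\set F,k)\ge\sum_{x\in\set F}\ \prod_{j=0}^{|x\setminus T|-1}\frac{k-|T|-j}{n-|T|-j}.
\end{equation}
And if $X$ takes values in a family $\set A$ on which $w$ is a positive function, then by Jensen's inequality
\begin{equation}\label{eq:gibbs}
\Entr(X)+\E[\log w(X)]\le\log\sum_{x\in\set A}w(x).
\end{equation}

For $0\le t<1$, the \emph{$t$-thinning} $Y$ of a random set $X$ is obtained by retaining each element of $X$ independently with probability $t$. Define
\begin{equation}\label{eq:dim}
\dim_t(X)\triangleq\frac{\Entr(X)-\Entr(Y)+\lambda_t\E|Y|}{\gamma_t},\qquad
\gamma_t\triangleq\log(2-t),\quad\lambda_t\triangleq\log\frac{2-t}t,
\end{equation}
with $\dim_0(X)=\Entr(X)$. The normalization is such that a uniformly random subset of a $d$-set has $\dim_t(X)=d$ for all $t$. The following lemma is proved in Appendix~\ref{app:dim}.

\begin{lemma}\label{lem:dim}
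\begin{enumerate}
\item[(i)] $\dim_t(X)$ is nonincreasing in $t$. In particular, $\dim_t(X)\le\Entr(X)$.
\item[(ii)] For each $t\in(0,1)$ there are a continuous function $D$ on $[0,1]$ and a constant $C_0>0$ with
\begin{equation}\label{eq:D}
p(1-2p)^2\le C_0D(p),\qquad h(p)\le C_0\bigl(D(p)+p\bigr),
\end{equation}
such that the following holds. For every $X$ and every ordering of the coordinates, if $\pi_i$ is the conditional probability that $X_i=1$ given the earlier coordinates, then
\begin{equation}\label{eq:slack}
\sum_i\E[D(\pi_i)]\le\Entr(X)-\dim_t(X).
\end{equation}
\end{enumerate}
\end{lemma}

If the trace on a random $k$-set is small, then some layer has large dimension:

\begin{lemma}\label{lem:layer}
Let $0<\tau'<\tau<\alpha<1$ and $c=c_\alpha(\tau)$, and let $n$ be sufficiently large. If $\set F$ is a down-set with $m$ members and $\Tr(\set F,k)\le2^{\tau'n}$, then there exist $r\le\tau n$ and $t$ satisfying
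\begin{equation}\label{eq:trange}
\frac{\alpha-\tau}{1-\tau}\le\frac t{2-t}\le\alpha
\end{equation}
such that $\dim_t(X)\ge\tau n$ when $X$ is uniform on the $r$-element members of $\set F$.
\end{lemma}

\begin{proof}
Choose the $r$ for which $\set F$ has the most $r$-element members. A member of size $r$ gives a trace of size $2^{\min\{r,k\}}$, so $r\le\tau n$. By the intermediate value theorem there is a $t\in(0,1)$ with
\begin{equation}
\frac t{2-t}=\frac{\alpha-y}{1-y},\qquad y\triangleq\frac{tr}n.
\end{equation}
This $t$ satisfies \eqref{eq:trange}, and $\lambda_t=g'(y)$. Suppose that $\dim_t(X)<\tau n$, and let $Y$ be the $t$-thinning of $X$. Then for every $p\in[0,1]$,
\begin{align}
cn-o(n)\le\Entr(X)&=\Entr(Y)+\gamma_t\dim_t(X)-n\lambda_ty\\
&\stackrel{(a)}{\le}n\bigl(\tau'+\gamma_t\tau+g(y)-\lambda_ty\bigr)+o(n)\\
&\stackrel{(b)}{\le}n\bigl(\tau'+\tau(1-h(p))+g(p\tau)\bigr)+o(n).
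\end{align}
For (a), note that $Y\in\set F$. Hence \eqref{eq:plant} with $T=\emptyset$, \eqref{eq:gibbs}, and \eqref{eq:hyper} give $\Entr(Y)\le\tau'n+n\E[g(|Y|/n)]+o(n)$. Moreover, $g$ is Lipschitz on $[0,\tau]$ and $\E\bigl||Y|-tr\bigr|\le\sqrt n$. Step (b) holds because $\gamma_t=\min_p\bigl(1-h(p)+\lambda_tp\bigr)$, and because $y$ minimizes the convex function $z\mapsto g(z)-\lambda_tz$. Minimizing over $p$ yields $c\le\tau'+c-\tau+o(1)$, a contradiction.
\end{proof}

The main step is to show that a layer of dimension $d$ has about $2^d$ members in or near one small set.

\begin{theorem}\label{thm:local}
There are absolute constants $t_0\in(0,2/3)$, $\omega\in(0,1/2)$, and $C$ with the following property. Let $X$ be uniform on a nonempty family $\set X$ of $r$-subsets of $[n]$, and let $d\le\dim_{t_0}(X)$. Then there is a set $T\subseteq[n]$ with
\begin{equation}\label{eq:size}
|T|\le\log|\set X|+C\bigl(\log|\set X|-d+4\bigr)^{1/4}r^{3/4}
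\end{equation}
and
\begin{equation}\label{eq:soft}
\sum_{x\in\set X}\omega^{|x\setminus T|}\ge2^{d-4}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of \eqref{eq:conv}, assuming Theorem~\ref{thm:local}]
Put
\begin{equation}
\omega_1\triangleq\max\Bigl\{\omega,\frac{t_0}{2-t_0}\Bigr\}<\frac12,\qquad
s\triangleq2c-\tau+C(c-\tau)^{1/4}\tau^{3/4}.
\end{equation}
We first choose $K$ so that \eqref{eq:range} implies
\begin{equation}\label{eq:room}
s<\alpha\quad\text{and}\quad\frac{\alpha-s}{1-s}>\omega_1.
\end{equation}
Write $\bar\alpha=1-\alpha\le1/2$. Taking $p=1/2$ in \eqref{eq:c} gives $c-\tau\le\frac\tau2g'(\frac\tau2)\le3\bar\alpha\tau$, so
\begin{equation}
s\le\tau\bigl(1+6\bar\alpha+C(3\bar\alpha)^{1/4}\bigr).
\end{equation}
Condition \eqref{eq:room} holds when $s<1-\bar\alpha/(1-\omega_1)$. The last quantity is at least $s_0\triangleq1-1/(2-2\omega_1)>0$, so its reciprocal is at most $1+2\bar\alpha/s_0$. It therefore suffices to take $K$ so large that
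\begin{equation}
\bigl(1+6\bar\alpha+C(3\bar\alpha)^{1/4}\bigr)(1+2\bar\alpha/s_0)<1+K\bar\alpha^{1/4}
\quad\text{for all }\bar\alpha\in(0,1/2].
\end{equation}

Now fix $\tau'\in(0,\tau)$ and a large $n$, and suppose that a down-set $\set F$ with $m$ members has $\Tr(\set F,k)\le2^{\tau'n}$. Let $\set X$ be the layer and $t$ the parameter provided by Lemma~\ref{lem:layer}. Since $\tau\le s$, \eqref{eq:trange} and \eqref{eq:room} imply $t\ge t_0$. By Lemma~\ref{lem:dim}(i), we may thus apply Theorem~\ref{thm:local} with $d=\tau n$.

Let $L=(c-\tau)n+6$. Because $\omega<1/2$, the sets with $|x\setminus T|>L$ contribute at most $m2^{-L}\le2^{\tau n-5}$ to the sum in \eqref{eq:soft}. By \eqref{eq:size}, $|T|+L\le sn+o(n)$. Hence, by \eqref{eq:room}, for each of the remaining sets every factor in \eqref{eq:plant} is at least $\omega$. It follows that $\Tr(\set F,k)\ge2^{\tau n-5}$, a contradiction.
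\end{proof}

It remains to prove Theorem~\ref{thm:local}. We shall run a walk on a subfamily of $\set X$ and show that, if \eqref{eq:soft} fails, one can find a better starting distribution. That distribution is obtained by conditioning on a few coordinates, using the next lemma, which is proved in Appendix~\ref{app:pin}.

\begin{lemma}[Pinning]\label{lem:pin}
For all $t,\epsilon\in(0,1)$ there is an $M=M(t,\epsilon)$, nonincreasing in $t$, with the following property. Let $Y$ be the $t$-thinning of a random set $X$, let $X^+$ be a random set containing $Y$, and let $T$ be a fixed set. Put
\begin{equation}
G\triangleq\Entr(X\setminus T)+\E|X^+\setminus T|.
\end{equation}
Then there are a finite-valued $W$, with $W\to X\to(Y,X^+)$ a Markov chain, and a set $T_W\supseteq T$ determined by $W$, such that
\begin{gather}
\max\bigl\{\Info(W;X\mid Y),\ \Info(W;Y\mid X^+),\ \E|X\setminus T_W|\bigr\}\le\epsilon G,\\
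|T_W\setminus T|\le M\E\bigl[|X\setminus T|\bigm|W\bigr].
\end{gather}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\emph{Constants.} Given $t$, $u_3$, and $\xi$, define
\begin{equation}\label{eq:u}
u_*\triangleq1-t+t\xi,\qquad u_j\triangleq\Bigl(\frac{u_{j+1}-1+t}t\Bigr)^{t},\quad j=2,1.
\end{equation}
At $(t,u_3,\xi)=(2/3,1/2,0)$ we have $u_*=1/3$, $u_2=2^{-4/3}$, and $u_1=0.2086\ldots$. The left-hand sides of
\begin{equation}\label{eq:num}
\log\frac{u_1}{u_*}>-0.7,\qquad\log\frac{u_2}{u_*}>0.24,\qquad\log\frac{u_3}{u_*}>0.5,\qquad\frac1{\gamma_t}<2.42
\end{equation}
then equal $-0.676\ldots$, $0.251\ldots$, $0.584\ldots$, and $2.409\ldots$. By continuity we can fix $t=t_0<2/3$, $u_3<1/2$, and $\xi\in(0,1)$ for which \eqref{eq:num} holds. Fix any $\omega\in(u_3,1/2)$, and put $\Lambda=t\log(1/\xi)$ and $d'=d-4$. We drop the subscript $t$ from $\gamma$, $\lambda$, and $\dim$.

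\emph{A subfamily with large degrees.} Let $\deg_{\set A}(y)$ be the number of members of $\set A$ that contain $y$, and let $w(y)=t^{|y|}(1-t)^{r-|y|}$. Put $L_0=\E[\log\deg_{\set X}(Y)]$, where $Y$ is the thinning of the uniform member of $\set X$. We claim that some nonempty $\set Z\subseteq\set X$ satisfies
\begin{equation}\label{eq:mindeg}
\sum_{y\subseteq x}w(y)\log\deg_{\set Z}(y)\ge L_0-\log e\qquad\text{for all }x\in\set Z.
\end{equation}
Otherwise we could delete the members of $\set X$ one by one, each violating \eqref{eq:mindeg} in the family present at its deletion. But the sum of the left-hand sides at these moments is
\begin{equation}
\sum_yw(y)\log\bigl(\deg_{\set X}(y)!\bigr)\ge\sum_yw(y)\deg_{\set X}(y)\log\frac{\deg_{\set X}(y)}e=|\set X|(L_0-\log e),
\end{equation}
a contradiction.

From now on, $X$ denotes an arbitrary random member of $\set Z$ and $Y$ its thinning. The \emph{successor} $X^+$ is drawn, given $(X,Y)$, uniformly from the members of $\set Z$ that contain $Y$. Define
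\begin{equation}
J(X)\triangleq\Entr(X^+\mid Y)-\Entr(X\mid Y)=\E[\log\deg_{\set Z}(Y)]-\Entr(X\mid Y)\ge0.
\end{equation}
For any random $r$-set, $\gamma\dim(X)=\Entr(X\mid Y)-rh(t)+\lambda tr$. For the uniform member of $\set X$, the first term on the right equals $L_0$. Since $(\log e)/\gamma<4$, comparison with \eqref{eq:mindeg} gives
\begin{equation}\label{eq:dimJ}
\Entr(X)\ge\dim(X)\ge d'-J(X)/\gamma.
\end{equation}

\emph{The entropy gained in one step.} Let $W\to X\to(Y,X^+)$ be a Markov chain, and let $v_1,\ldots,v_n\in(0,1]$ be functions of $W$. Then
\begin{align}
\Entr(X^+)-\Entr(X)&\stackrel{(a)}{=}J(X)+rh(t)-\Entr(Y\mid X^+,W)-\Info(W;Y\mid X^+)\nonumber\\
&\stackrel{(b)}{\ge}J(X)+t\E\sum_{i\in X}\log v_i-\E\sum_{i\in X^+}\log(1-t+tv_i)-\Info(W;Y\mid X^+).\label{eq:step}
\end{align}
Here (a) follows from the chain rule and $\Entr(Y\mid X)=rh(t)$. In (b) we bound $\Entr(Y\mid X^+,W)$ by the cross-entropy with the law that retains each $i\in X^+$ independently with probability $tv_i/(1-t+tv_i)$. This cross-entropy is
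\begin{equation}
rh(t)-\E\sum_{i\in Y}\log v_i+\E\sum_{i\in X^+}\log(1-t+tv_i),
\end{equation}
because $|X^+|=r$ and $\E|Y|=tr$. Taking $W$ constant, with $v_i=1$ on a set $T$ and $v_i=\xi$ elsewhere, we obtain
\begin{equation}\label{eq:step0}
\Entr(X^+)\ge\Entr(X)+J(X)-\Lambda\E|X\setminus T|+\log\frac1{u_*}\,\E|X^+\setminus T|.
\end{equation}

\emph{Choice of $T$.} Let $\eta>0$ be an absolute constant, specified below. Among all laws of $X$ on $\set Z$ and all $T\subseteq[n]$, choose a pair minimizing
\begin{equation}\label{eq:Psi}
\Psi(X,T)\triangleq J(X)+\tfrac12\E|X^+\setminus T|+\Lambda\E|X\setminus T|+\eta|T|.
\end{equation}
A minimizer exists by compactness. Appendix~\ref{app:size} shows that its $T$ satisfies \eqref{eq:size}. Suppose that it violates \eqref{eq:soft}.

Let $X^{(0)}$ have the minimizing law, let $Y^{(j)}$ be the thinning of $X^{(j)}$, and let $X^{(j+1)}$ be the corresponding successor. Put
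\begin{equation}
J_j\triangleq J(X^{(j)}),\quad\ell_j\triangleq\E|X^{(j)}\setminus T|,\quad
\Phi\triangleq J_0+\tfrac12\ell_1+\Lambda\ell_0,\quad\rho\triangleq J_1+J_2+\ell_3.
\end{equation}
By our supposition and \eqref{eq:gibbs},
\begin{equation}\label{eq:nowin}
\Entr(X^{(j)})+\ell_j\log\omega<d'\qquad\text{for all }j.
\end{equation}

\emph{Pinning the intermediate steps.} Let $j\in\{1,2\}$. Ordering the coordinates outside $T$ first, we obtain
\begin{align}
\Entr(X^{(j)}\setminus T)&\stackrel{(a)}{\le}C_0\bigl(\Entr(X^{(j)})-\dim(X^{(j)})+\ell_j\bigr)\\
&\stackrel{(b)}{\le}C_0\bigl(\ell_j\log(2/\omega)+J_j/\gamma\bigr),
\end{align}
where (a) follows from the chain rule and Lemma~\ref{lem:dim}(ii), and (b) from \eqref{eq:dimJ} and \eqref{eq:nowin}. Also $\ell_{j+1}\ge t\ell_j$, because $X^{(j+1)}\supseteq Y^{(j)}$. Hence both $\ell_j$ and $\Entr(X^{(j)}\setminus T)+\ell_{j+1}$ are at most $C_1\rho$, for an absolute constant $C_1$ that does not depend on $\eta$.

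Apply Lemma~\ref{lem:pin} to $(X^{(j)},Y^{(j)},X^{(j+1)})$ and $T$. Denote the resulting variable and set by $W_j$ and $T_j$, and put
\begin{equation}
\ell_j'\triangleq\E|X^{(j)}\setminus T_j|,\qquad\ell_j''\triangleq\E|X^{(j+1)}\setminus T_j|.
\end{equation}
We choose first the $\epsilon$ of that lemma, and then $\eta$, so small that
\begin{equation}\label{eq:kappa}
\kappa\triangleq C_1\bigl((1+\Lambda)\epsilon+\eta M\bigr)\le\tfrac14\min\{0.03,\ \log(\omega/u_3)\}.
\end{equation}

For each value of $W_j$, the conditional law of $X^{(j)}$ and the set $T_j$ compete in the minimization of \eqref{eq:Psi}. Under this conditioning, $Y^{(j)}$ and $X^{(j+1)}$ are still the thinning and the successor of $X^{(j)}$. Averaging over $W_j$ therefore gives
\begin{align}
\Phi&\le J_j+\Info(W_j;X^{(j)}\mid Y^{(j)})+\tfrac12\ell_j''+\Lambda\ell_j'+\eta\E|T_j\setminus T|\nonumber\\
&\le J_j+\tfrac12\ell_j''+\kappa\rho.\label{eq:opt}
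\end{align}

\emph{Adding up three steps.} For $j=1,2,3$, let
\begin{equation}
A_j\triangleq\Entr(X^{(j)})+\ell_j\log u_j.
\end{equation}
By \eqref{eq:step0}, \eqref{eq:dimJ}, and \eqref{eq:num},
\begin{equation}\label{eq:A1}
A_1\ge d'-\Bigl(\frac1\gamma-1\Bigr)J_0-\Lambda\ell_0+\ell_1\log\frac{u_1}{u_*}\ge d'-1.42\,\Phi.
\end{equation}
For $j=1,2$, apply \eqref{eq:step} with $W=W_j$ and the weights $v_i=1$ on $T$, $v_i=u_j^{1/t}$ on $T_j\setminus T$, and $v_i=\xi$ outside $T_j$. By \eqref{eq:u}, $1-t+tv_i$ equals $1$, $u_{j+1}$, and $u_*$ on these three sets. The two sums in \eqref{eq:step} thus contribute
\begin{equation}
(\ell_j-\ell_j')\log u_j-\Lambda\ell_j'\quad\text{and}\quad-\ell_{j+1}\log u_{j+1}+\ell_j''\log\frac{u_{j+1}}{u_*}.
\end{equation}
Since $\log u_j<0$ and $\Lambda\ell_j'+\Info(W_j;Y^{(j)}\mid X^{(j+1)})\le\kappa\rho$, we obtain
\begin{equation}\label{eq:Aj}
A_{j+1}\ge A_j+J_j+\ell_j''\log\frac{u_{j+1}}{u_*}-\kappa\rho.
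\end{equation}
Consequently,
\begin{align}
A_3&\stackrel{(a)}{\ge}d'-1.42\,\Phi+\bigl(J_1+0.24\,\ell_1''\bigr)+\bigl(J_2+0.5\,\ell_2''\bigr)-2\kappa\rho\\
&\ge d'-1.42\,\Phi+0.48\bigl(J_1+\tfrac12\ell_1''\bigr)+0.97\bigl(J_2+\tfrac12\ell_2''\bigr)+0.03(J_1+J_2)-2\kappa\rho\\
&\stackrel{(b)}{\ge}d'+0.03\,\Phi+0.03(J_1+J_2)-4\kappa\rho\\
&\stackrel{(c)}{\ge}d'-\ell_3\log\frac\omega{u_3},
\end{align}
where (a) follows from \eqref{eq:A1}, \eqref{eq:Aj}, and \eqref{eq:num}; (b) from \eqref{eq:opt}; and (c) from $\Phi\ge0$ and \eqref{eq:kappa}. Thus $\Entr(X^{(3)})+\ell_3\log\omega\ge d'$, contradicting \eqref{eq:nowin}. This proves \eqref{eq:soft}.
\end{proof}

\appendices

\section{}\label{app:dim}

\begin{proof}[Proof of Lemma~\ref{lem:dim}]
Let $\varphi_0=h$, and for $0<t<1$ let
\begin{equation}
\varphi_t(p)\triangleq\frac{h(p)-h(tp)+\lambda_ttp}{\gamma_t}.
\end{equation}
Direct computation gives $\varphi_t(0)=0$, $\varphi_t(1/2)=1$, $\varphi_t'(1/2)=0$, and
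\begin{equation}
\varphi_t''(p)=-\frac{(1-t)\log e}{\gamma_t\,p(1-p)(1-tp)}<0.
\end{equation}
For $s<t$, the difference $\Delta=\varphi_s-\varphi_t$ satisfies $\Delta(0)=\Delta(1/2)=\Delta'(1/2)=0$. By Rolle's theorem, $\Delta''$ vanishes at some $p^*\in(0,1/2)$. The sign of $\Delta''(p)$ is that of
\begin{equation}
\frac{1-t}{\gamma_t}\cdot\frac{1-sp}{1-tp}-\frac{1-s}{\gamma_s},
\end{equation}
which is strictly increasing in $p$. So $\Delta$ is strictly convex on $[p^*,1]$, where it vanishes only at its minimum $1/2$. It is concave on $[0,p^*]$, where $\Delta(p)\ge p\Delta(p^*)/p^*$. Thus $\Delta\ge0$. Since $\Delta''(1/2)>0$, the ratio $\Delta(p)/(p(1-2p)^2)$ is bounded away from zero.

Fix an ordering of the coordinates. Let $X_{<i}$ denote the coordinates of $X$ before $i$, let $Y_{>i}$ denote the coordinates of its $t$-thinning after $i$, and put $p_i^{(t)}=\Pr[X_i=1\mid X_{<i},Y_{>i}]$. Replacing the coordinates of $Y$ by those of $X$ one at a time gives
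\begin{equation}
\Entr(X)-\Entr(Y)=\sum_i\bigl(\Entr(X_i\mid X_{<i},Y_{>i})-\Entr(Y_i\mid X_{<i},Y_{>i})\bigr).
\end{equation}
The conditional probability that $Y_i=1$ is $tp_i^{(t)}$, so
\begin{equation}
\dim_t(X)=\sum_i\E\bigl[\varphi_t(p_i^{(t)})\bigr].
\end{equation}
For $s<t$, the $s$-thinning can be obtained by thinning $Y$ further, which makes $p_i^{(s)}$ a conditional expectation of $p_i^{(t)}$. By concavity and $\varphi_t\le\varphi_s$,
\begin{equation}\label{eq:jensen}
\dim_t(X)\le\sum_i\E\bigl[\varphi_t(p_i^{(s)})\bigr]\le\dim_s(X),
\end{equation}
which proves (i).

For (ii), take $D=h-\varphi_t$. The first inequality in \eqref{eq:jensen} with $s=0$ gives \eqref{eq:slack}. The first bound in \eqref{eq:D} was shown above. The second holds because $h(tp)\ge th(p)$ implies
\begin{equation}
D(p)\ge\Bigl(1-\frac{1-t}{\gamma_t}\Bigr)h(p)-\frac{\lambda_tt}{\gamma_t}\,p,
\end{equation}
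and $\gamma_t=\log(2-t)>1-t$.
\end{proof}

\section{}\label{app:pin}

\begin{proof}[Proof of Lemma~\ref{lem:pin}]
Let $U=[n]\setminus T$. Call $Q\subseteq U$ a $\theta$-sample if it contains each element of $U$ independently with probability $\theta$, independently of everything else. For any random set $V$,
\begin{equation}\label{eq:han}
\theta\sum_{i\in U}\Entr\bigl(V_i\bigm|Q,V\cap(Q\setminus\{i\})\bigr)\le\Entr(V\cap U).
\end{equation}
Indeed, the $i$-th entropy depends on $Q$ only through $Q\setminus\{i\}$, so the left-hand side is the average over $Q$ of $\sum_{i\in Q}\Entr(V_i\mid V\cap(Q\setminus\{i\}))$. For fixed $Q$, this sum is at most $\Entr(V\cap Q)$ by the chain rule.

Put $\delta=\epsilon t^2/2$. Let $R$ be a $\delta^2$-sample and $R'$ a $\delta$-sample, and define $W=(R,X\cap R)$. Then
\begin{align}
\Entr(X\cap R\mid R,R',Y\cap R')&\le\delta^2\sum_{i\in U}\Entr\bigl(X_i\bigm|R',Y\cap(R'\setminus\{i\})\bigr)\\
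&\stackrel{(a)}{\le}\frac{\delta^2}t\sum_{i\in U}\Entr\bigl(Y_i\bigm|R',Y\cap(R'\setminus\{i\})\bigr)\\
&\stackrel{(b)}{\le}\frac\delta t\Entr(Y\cap U)\stackrel{(c)}{\le}\frac{\delta G}{t^2},\label{eq:pinbound}
\end{align}
where (a) follows from $h(tp)\ge th(p)$; (b) from \eqref{eq:han}; and (c) from $\Entr(Y\cap U)\le\Entr(X\cap U)+\E|X\cap U|$ and $t\E|X\cap U|\le\E|X^+\cap U|$.

The information $\Info(W;X\mid Y)$ is at most $\Entr(X\cap R\mid R,Y)$, and hence at most $\epsilon G$ by \eqref{eq:pinbound}. Since $Y\cap R'$ is a subset of $X^+\cap R'$,
\begin{align}
\Info(W;Y\mid X^+)&\le\Entr(X\cap R\mid R,X^+)\\
&\le\Entr(Y\cap R'\mid R',X^+)+\Entr(X\cap R\mid R,R',Y\cap R')\\
&\le\delta\E|X^+\cap U|+\delta G/t^2\le\epsilon G.
\end{align}

Finally, let $q_i=\Pr[X_i=1\mid W]$ and $M=2^{1/(\epsilon\delta^2)}$, and define $T_W=T\cup\{i\in U:q_i\ge1/M\}$. Then $|T_W\setminus T|\le M\sum_{i\in U}q_i$, as required. Since $h(q)\ge q\log M$ for $q<1/M$, \eqref{eq:han} gives
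\begin{equation}
\E|X\setminus T_W|\le\frac1{\log M}\sum_{i\in U}\E[h(q_i)]\le\frac{\Entr(X\cap U)}{\delta^2\log M}\le\epsilon G.\qedhere
\end{equation}
\end{proof}

\section{}\label{app:size}

We show that a minimizer of \eqref{eq:Psi} satisfies \eqref{eq:size}. All terms of $\Psi$ are nonnegative, so $|T|\le(\min\Psi)/\eta$, and it suffices to exhibit a good competitor. The implied constants below are absolute.

Let $a=\log|\set X|-d'\ge4$, and let $X$ be uniform on $\set Z$. Then $J(X)=0$, and \eqref{eq:dimJ} gives $\Entr(X)-\dim(X)\le a$. If $a\ge r$, then $\Psi(X,\emptyset)=(\frac12+\Lambda)r=O(a^{1/4}r^{3/4})$, and we are done. Assume therefore that $\varepsilon\triangleq(a/r)^{1/4}<1$.

Give the coordinates independent uniform labels in $[0,1]$, order them by their labels, and let $\pi_i$ be as in Lemma~\ref{lem:dim}. Let $R_\theta$ be the set of coordinates with label below $\theta$, and put
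\begin{equation}
f(\theta)\triangleq\sum_i\E\Bigl[D\Bigl(\Pr\bigl[X_i=1\bigm|R_\theta,X\cap(R_\theta\setminus\{i\})\bigr]\Bigr)\Bigr].
\end{equation}
Conditioning the $i$-th term of \eqref{eq:slack} on the label of $i$ gives $\int_0^1f(\theta)\,d\theta=\sum_i\E[D(\pi_i)]\le a$. We may thus fix $\theta\le\varepsilon$ with $f(\theta)\le a/\varepsilon$. Define
\begin{equation}
W=(R_\theta,X\cap R_\theta),\qquad q_i=\Pr[X_i=1\mid W],\qquad T_W=\Bigl\{i:q_i\ge\frac1{2(1+\varepsilon)}\Bigr\}.
\end{equation}
We bound the average of each term of $\Psi$ for the conditional law of $X$ given $W$ and the set $T_W$.

Since $\sum_iq_i=r$, we have $|T_W|\le2(1+\varepsilon)r$. If $i\notin T_W$, then $1-2q_i\ge\varepsilon/2$, and $q_i=0$ if moreover $i\in R_\theta$. Hence, by \eqref{eq:D},
\begin{equation}
\E|X\setminus T_W|\le\frac{4C_0}{\varepsilon^2}f(\theta)\le\frac{4C_0a}{\varepsilon^3}=O(\varepsilon r).
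\end{equation}
By the chain rule and \eqref{eq:D},
\begin{equation}
\Info(W;X)=\E\sum_{i\in R_\theta}h(\pi_i)\le C_0(a+\theta r)=O(\varepsilon r).
\end{equation}
The average of $J$ is $\Info(W;X\mid Y)\le\Info(W;X)$, so it too is $O(\varepsilon r)$. Applying \eqref{eq:step0} conditionally on $W$, and using $\Entr(X^+\mid W)\le\log|\set Z|=\Entr(X)$, we get
\begin{equation}
\log\frac1{u_*}\,\E|X^+\setminus T_W|\le\Info(W;X)+\Lambda\E|X\setminus T_W|=O(\varepsilon r).
\end{equation}
Altogether, $\min\Psi\le2\eta r+O(\varepsilon r)$, so the minimizer has $|T|\le2r+O(\varepsilon r)$.

It remains to bound $2r$. We have $h(p)\ge2\min\{p,1-p\}$, and therefore $2p\le h(p)+4p|1-2p|$. Summing over $p=\pi_i$ and using the Cauchy--Schwarz inequality with \eqref{eq:D} gives
\begin{equation}
2r\le\Entr(X)+4\sqrt{C_0ar}\le\log|\set X|+O(\varepsilon r).
\end{equation}
Since $\varepsilon r=a^{1/4}r^{3/4}$, this proves \eqref{eq:size}.

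\section{}\label{app:small}

\begin{proof}[Proof of Remark~\ref{rem:small}]
Since $g'(0)=\log(1/\alpha)$,
\begin{equation}
\lim_{\tau\downarrow0}\frac{c_\alpha(\tau)}\tau=1+\min_p\Bigl(1-h(p)+p\log\frac1\alpha\Bigr)=2-\log(1+\alpha).
\end{equation}
In view of \eqref{eq:ach}, it suffices to show that for every $\epsilon\in(0,1)$ and all sufficiently small $\tau$, the lower limit in \eqref{eq:limit} at $c=c_\alpha(\tau)$ is at least $(1-O(\epsilon))\tau$. The implied constants here depend only on $\alpha$.

Let $\tau\le\alpha/2$, let $n$ be large, and let $\set F$ be a down-set with $m$ members. We may assume that $\Tr(\set F,k)\le2^{(1-\epsilon)\tau n}$. Take $X$, $r$, and $t$ from Lemma~\ref{lem:layer}. By \eqref{eq:trange}, $t\ge\alpha/2$ and $\gamma_t\ge\log\frac2{1+\alpha}$.

Apply Lemma~\ref{lem:pin} with $T=\emptyset$ and $X^+=Y$, so that $G\le\log m+r=O(\tau n)$. Applying Lemma~\ref{lem:dim}(i) to the conditional laws given $W$ yields $\Entr(X\mid W)\ge\dim_t(X)-\Info(W;X\mid Y)/\gamma_t$. Hence
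\begin{equation}
\Entr(X\mid W)+\log\frac\alpha2\,\E|X\setminus T_W|\ge(1-O(\epsilon))\tau n.
\end{equation}
By \eqref{eq:gibbs}, some value $T$ of $T_W$ satisfies
\begin{equation}
\sum_{x\in\set F,\,|x|=r}(\alpha/2)^{|x\setminus T|}\ge2^{(1-O(\epsilon))\tau n}.
\end{equation}
Moreover, $|T|+r\le(M(\alpha/2,\epsilon)+1)\tau n$, which is at most $\alpha n/3$ for small $\tau$. For the sets in this sum, every factor in \eqref{eq:plant} is then at least $\alpha/2$, and the claim follows.
\end{proof}

\end{document}
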